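\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\Large\bf Green's functions and contact sets on K\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the uniform lower bound and integral bounds of Guo, Phong and Sturm for Green's functions on compact K\"ahler manifolds. The proof compares a function with the solution of one auxiliary equation of Aubin--Yau type, and measures the set where the two nearly touch. It uses no a priori $L^\infty$ estimate for complex Monge--Amp\`ere equations, no compactness argument and no bootstrap on exponents. It needs no lower bound on the volume form, and gives the endpoint weak-type estimate directly.
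\end{abstract}

\section{Introduction}

By a theorem of Cheng and Li \cite{CL}, the Green's function of a compact Riemannian manifold is bounded from below in terms of the diameter, the volume and a lower bound for the Ricci curvature. Guo, Phong and Sturm \cite{GPS} discovered that for K\"ahler metrics, conditions on the volume form can take the place of the curvature hypothesis. They also obtained uniform integral bounds for the Green's function and its gradient. Their theorem was extended to more general K\"ahler classes in \cite{GPSS1}. Its hypotheses on the reciprocal of the volume density were then removed by Guedj and T\^o \cite{GT} and by Guo, Phong, Song and Sturm \cite{GPSS2}. The endpoint integrability was recently obtained by Zhang and Zhang \cite{ZZ}.

The proofs in \cite{GPS,GPSS1,GT,GPSS2} have four stages. The first is the uniform $L^\infty$ estimate for complex Monge--Amp\`ere equations, in the line of \cite{K,GPT}, which is quoted. The second is a mean value inequality, proved with an auxiliary Monge--Amp\`ere equation. The third is an $L^1$ bound, proved by compactness or with another auxiliary equation. The fourth raises the exponent of integrability by induction, with a further auxiliary equation at each step. The goal of this paper is to replace all four stages by one comparison argument and the summation of a geometric series.

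\medskip
We now state the results. Let $(X,\omega_X)$ be a compact connected K\"ahler manifold of dimension $n\ge1$. For a K\"ahler metric $\omega$ on $X$, set
\[
V_\omega=\int_X\omega^n,\qquad d\mu=\frac{\omega^n}{V_\omega},\qquad
d\nu=\frac{\omega_X^n}{V_{\omega_X}},\qquad d\mu=e^{F_\omega}d\nu,
\]
and $\Ent_p(\omega)=\int_X|F_\omega|^p\,d\mu$. We write $\Delta u=\tr_\omega\ddbar u$ and $|\nabla u|^2=\tr_\omega(i\partial u\wedge\bar\partial u)$. The Green's function $G_\omega$ is determined by
\begin{equation}\label{green}
u(x)-\int_Xu\,d\mu=-\int_XG_\omega(x,\cdot)\,\Delta u\;\omega^n,
\qquad \int_XG_\omega(x,\cdot)\,\omega^n=0,
\end{equation}
for all $x\in X$ and $u\in C^\infty(X)$. For $A,N>0$ and $p>n$, let $\mathcal K(A,N,p)$ be the set of K\"ahler metrics of the form
\[
\omega=\theta+\ddbar\varphi,\qquad \theta\le A\omega_X,\qquad \Ent_p(\omega)\le N,
\]
where $\theta$ is a smooth closed real $(1,1)$-form and $\varphi\in C^\infty(X)$.

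\begin{theorem}\label{thm1}
Let $p>n$ and $r=\frac{np}{np-p+n}$. There is a constant $C$, depending only on $X,\omega_X,A,N,p$, such that for all $\omega\in\mathcal K(A,N,p)$ and $x\in X$, the function $G=V_\omega G_\omega(x,\cdot)$ satisfies
\begin{equation}\label{main1}
\int_X|G|\,d\mu\le C,\qquad \inf_XG\ge-C,
\end{equation}
and, for all $s\ge1$,
\begin{equation}\label{main2}
\mu\{G>s\}\le Cs^{-r},\qquad \mu\{|\nabla G|>s\}\le Cs^{-\frac{2r}{r+1}}.
\end{equation}
\end{theorem}

The estimates \eqref{main1} in this generality are known from \cite{GPSS2}, and the first estimate in \eqref{main2} is \cite[Theorem 3.1]{ZZ}. Our contribution is the proof. Specializing to the families considered in \cite{GPS} gives the following.

\begin{theorem}\label{thm2}
Let $\chi$ be a smooth closed real $(1,1)$-form with $[\chi]$ nef and $\int_X\chi^n>0$. Let $t\in(0,1]$, let $\omega_t\in[\chi+t\omega_X]$ be a K\"ahler metric with volume $V_t$ and Green's function $G_t$, and let $x\in X$.

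\smallskip
{\rm(i)} If $p>n$ and $\Ent_p(\omega_t)\le N$, then
\[
\|G_t(x,\cdot)\|_{L^1(X,\omega_t^n)}\le C,\qquad
\frac1{2V_t}\|G_t(x,\cdot)\|_{L^1(X,\omega_t^n)}\le-\inf_XG_t(x,\cdot)\le C,
\]
where $C$ depends only on $X,\omega_X,\chi,N,p$.

\smallskip
{\rm(ii)} If $\epsilon>0$ and $\int_Xe^{(1+\epsilon)F_{\omega_t}}d\nu\le N$, then the inequalities in {\rm(i)} hold with $C$ depending only on $X,\omega_X,\chi,N,\epsilon$. Moreover, for $0<q_1<\frac n{n-1}$ (any finite $q_1>0$ if $n=1$) and $0<q_2<\frac{2n}{2n-1}$,
\[
\int_X|G_t(x,\cdot)|^{q_1}\omega_t^n+\int_X|\nabla G_t(x,\cdot)|^{q_2}_{\omega_t}\,\omega_t^n\le C',
\]
where $C'$ depends in addition on $q_1,q_2$.
\end{theorem}

Part (i) contains \cite[Theorem 1]{GPS}. Part (ii) contains \cite[Theorem 2]{GPS}, where it is also assumed that $\chi\ge0$ and, for $n\ge2$, that $e^{-F_{\omega_t}}$ satisfies one of three further bounds. A fixed K\"ahler class corresponds to $\chi=\omega_X/2$ and $t=1/2$.

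\medskip
The idea of the proof is as follows. Suppose that $\Delta u\le1$, and let $m$ be small. We can place a K\"ahler potential $\psi$ below a multiple $\lambda u$, with $\lambda\sim m^{-1/n}$, so that the two nearly touch on a set of measure greater than $3m/2$. The entropy bound keeps $\psi$ within $O(m^{-1/p})$ of a constant outside a set of measure $m/2$. Hence a sublevel set of $u$ of measure $m$ shrinks to measure $m/2$ when the level is lowered by $O(m^{1/n-1/p})$. These decrements are summable over dyadic $m$ because $p>n$.

Several ingredients come from earlier work. Comparison with auxiliary Monge--Amp\`ere equations goes back to \cite{CC,GPT}. The equation used here is a form of Berman's approximation of plurisubharmonic envelopes \cite{B}. It was compared with the Laplace equation by Guedj and T\^o \cite[Propositions 1.4 and 2.2]{GT}, whose argument is the closest to Lemma \ref{contact} below. They combine it with the first two stages above, which we do not need. Guedj and Lu \cite{GL} showed that envelopes and $L^p(\mu)$ bounds for potentials, $p>n$, suffice for the Monge--Amp\`ere $L^\infty$ estimate. A level set of measure at most $1/2$ also plays a role in \cite{GPSS2}. Halving the measure of sublevel sets by means of contact sets is modeled on the Krylov--Safonov theory, as in \cite{S}, with K\"ahler potentials in place of paraboloids. Finally, the duality and truncation arguments that lead from Lemma \ref{key} to the Green's function are standard; compare \cite{GW,GPS,ZZ}.

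\section{Proof of Theorem \ref{thm1}}

Fix $\omega=\theta+\ddbar\varphi\in\mathcal K(A,N,p)$, and set
\[
F=F_\omega,\qquad \sigma=\frac1n-\frac1p\in(0,1),\qquad
\mathcal H=\{\psi\in C^\infty(X):\omega+\ddbar\psi>0\}.
\]
Note that $r=1/(1-\sigma)$. A constant is called \emph{uniform} if it depends only on $X,\omega_X,A,N,p$. The letter $C$ denotes uniform constants. Apart from linear elliptic theory for a single smooth metric, we use two classical results.

\medskip\noindent
{\bf The Aubin--Yau theorem} \cite{A,Y}. For every $k>0$ and $H\in C^\infty(X)$, there is $\psi\in\mathcal H$ with $(\omega+\ddbar\psi)^n=e^{k\psi+H}\omega^n$.

\medskip\noindent
{\bf The H\"ormander--Tian inequality} \cite{H,Ti}. There are $\alpha,C>0$, depending only on $X,\omega_X,A$, such that $\int_Xe^{2\alpha(\sup\rho-\rho)}d\nu\le C$ for every smooth $\rho$ with $A\omega_X+\ddbar\rho\ge0$.

\medskip
The first lemma is the only place where the hypotheses on $\omega$ enter.

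\begin{lemma}\label{conc}
There is a uniform $D\ge1$ such that for every $\psi\in\mathcal H$ there is $c\in\mathbb R$ with $\|\psi-c\|_{L^p(\mu)}\le D$.
\end{lemma}

\begin{proof}
Let $\rho$ be smooth with $A\omega_X+\ddbar\rho\ge0$, and let $w=\sup\rho-\rho$. Separating the cases $\alpha w\le F$ and $\alpha w>F$, we find
\[
w^pe^F\le\alpha^{-p}|F|^pe^F+w^pe^{\alpha w}\le\alpha^{-p}|F|^pe^F+Ce^{2\alpha w}.
\]
Integrating against $\nu$ gives, for a uniform $D\ge1$,
\begin{equation}\label{Lp}
\|\sup\rho-\rho\|_{L^p(\mu)}\le D/2.
\end{equation}
This applies to both $\rho=\varphi$ and $\rho=\varphi+\psi$. Take $c=\sup(\varphi+\psi)-\sup\varphi$.
\end{proof}

The second lemma holds for any K\"ahler metric.

\begin{lemma}\label{contact}
Let $v$ and $g>0$ be smooth functions with $1+\frac1n\Delta v\le g$. Then there is $\psi\in\mathcal H$ such that
\[
\psi\le v\ \text{ on }X,\qquad \int_{\{v<\psi+1\}}g^n\,d\mu>\frac45 .
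\]
\end{lemma}

\begin{proof}
Choose $k>0$ with $e^{-k}\int_Xg^nd\mu<\frac15$, and let $\psi\in\mathcal H$ solve
\begin{equation}\label{aux}
(\omega+\ddbar\psi)^n=e^{k(\psi-v)}g^n\,\omega^n.
\end{equation}
At a maximum point of $\psi-v$ we have $0<\omega+\ddbar\psi\le\omega+\ddbar v$. At that point, the arithmetic-geometric mean inequality gives
\[
e^{k(\psi-v)}g^n\le\frac{(\omega+\ddbar v)^n}{\omega^n}\le\Big(1+\frac1n\Delta v\Big)^n\le g^n.
\]
Hence $\psi\le v$ on $X$. Integrating \eqref{aux} and using Stokes' theorem, we get
\[
1=\int_Xe^{k(\psi-v)}g^nd\mu\le\int_{\{v<\psi+1\}}g^nd\mu+e^{-k}\int_Xg^nd\mu .
\]
The last term is less than $\frac15$.
\end{proof}

Together, the two lemmas bound a supersolution from below in terms of its median.

\begin{lemma}\label{key}
Let $u,h\in C^\infty(X)$ satisfy $\Delta u\le h$ and $0\le h\le1$, with $\tau=\int_Xh\,d\mu>0$. If $a\in\mathbb R$ and $\mu\{u<a\}\le\frac12$, then
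\[
u\ge a-C\tau^\sigma\quad\text{on }X.
\]
\end{lemma}

\begin{proof}
We claim that there is a uniform $C_1$ such that, for all $b\in\mathbb R$ and $0<m\le\frac12$,
\begin{equation}\label{halving}
\mu\{u<b\}\le m\quad\Longrightarrow\quad\mu\{u<b-d(m)\}\le\frac m2,
\end{equation}
where $d(m)=C_1\min(m,\tau)^{1/n}m^{-1/p}$. To prove this, set
\[
\kappa=\Big(\frac45\Big)^{1/n}-\Big(\frac34\Big)^{1/n},\qquad
\lambda=\frac\kappa2\min(m,\tau)^{-1/n},\qquad g=1+\lambda h.
\]
If $\mu(E)\le\frac32m$, then $\mu(E)\le\frac34$ and $\int_Eh^nd\mu\le2\min(m,\tau)$. By Minkowski's inequality,
\[
\Big(\int_Eg^nd\mu\Big)^{1/n}\le\Big(\frac34\Big)^{1/n}+\kappa=\Big(\frac45\Big)^{1/n}.
\]
Therefore Lemma \ref{contact}, applied to $v=\lambda u$, gives $\psi\in\mathcal H$ with
\[
\psi\le\lambda u,\qquad \mu\{\lambda u<\psi+1\}>\frac32m .
\]
Let $c$ be as in Lemma \ref{conc}, and let $R=D(2/m)^{1/p}\ge1$. By Chebyshev's inequality, the set $B=\{|\psi-c|>R\}$ has measure at most $m/2$. Thus $B\cup\{u<b\}$ has measure at most $\frac32m$, and there is a point $z$ outside it with $\lambda u(z)<\psi(z)+1$. For every $y\notin B$,
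\[
\lambda u(y)\ge\psi(y)\ge\psi(z)-2R>\lambda u(z)-1-2R\ge\lambda b-3R.
\]
So $\{u<b-3R/\lambda\}\subset B$. This is \eqref{halving}, with $C_1=6\cdot2^{1/p}D/\kappa$.

Now apply \eqref{halving} successively with $m=\frac12,\frac14,\dots$, starting from $b=a$. The total decrement is
\[
S=\sum_{j\ge1}d(2^{-j})
=C_1\sum_{2^{-j}\le\tau}2^{-j\sigma}+C_1\tau^{1/n}\sum_{2^{-j}>\tau}2^{j/p}\le C\tau^\sigma .
\]
The open set $\{u<a-S\}$ has measure at most $2^{-j}$ for every $j$, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Recall that $G$ is integrable, that it is smooth with $\Delta G=1$ on $X\setminus\{x\}$, and that it tends to $+\infty$ at $x$. We set $G(x)=+\infty$.

\medskip\noindent
{\bf Step 1.} We first prove the integral bounds for $G$. Let $f$ be smooth with $0\le f\le1$ and $\tau=\int_Xf\,d\mu>0$, and solve
\[
\Delta u=\tau-f,\qquad\int_Xu\,d\mu=0.
\]
Let $a$ be a median of $u$, so that $\{u<a\}$ and $\{u>a\}$ both have measure at most $\frac12$. Apply Lemma \ref{key} to $u$ with $h=\tau$, and to $-u$ with $h=f$. This gives $|u-a|\le C\tau^\sigma$. Since $u$ has mean zero, also $|a|\le C\tau^\sigma$. By \eqref{green},
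\[
\int_XGf\,d\mu=u(x)\le C\tau^\sigma .
\]
Letting $f$ increase to the indicator function of an open set $E$, we obtain
\begin{equation}\label{sets}
\int_EG\,d\mu\le C\mu(E)^\sigma .
\end{equation}
The choice $E=\{G>0\}$ gives $\int_X|G|\,d\mu=2\int_EG\,d\mu\le C$. The choice $E=\{G>s\}$ gives $s\,\mu(E)\le C\mu(E)^\sigma$, that is, $\mu\{G>s\}\le Cs^{-r}$.

\medskip\noindent
{\bf Step 2.} Next we prove the lower bound. If $\Phi\in C^\infty(\mathbb R)$ is constant near $+\infty$, then $\Phi(G)$ is smooth on $X$ and
\begin{equation}\label{chain}
\Delta\Phi(G)=\Phi'(G)+\Phi''(G)|\nabla G|^2.
\end{equation}
Take such a $\Phi$ which is concave and equals the identity on $(-\infty,0]$. Then $0\le\Phi'\le1$, so $u=\Phi(G)$ satisfies $u\le G$ and $\Delta u\le1$. For $a=-2\int_X|G|\,d\mu$ we have $\mu\{u<a\}=\mu\{G<a\}\le\frac12$. Lemma \ref{key} with $h=1$, and then Step 1, give
\[
G\ge u\ge-2\int_X|G|\,d\mu-C\ge-C.
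\]

\medskip\noindent
{\bf Step 3.} It remains to estimate the gradient. Given $\ell\ge1$, choose a smooth $\xi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\ell]$ and to $0$ on $[\ell+1,\infty)$. Integrating \eqref{chain} over $X$, with $\Phi'(y)=\int_y^\infty\xi$, yields
\[
\int_{\{G\le\ell\}}|\nabla G|^2d\mu\le\int_X\xi(G)|\nabla G|^2d\mu
=\int_X\Phi'(G)\,d\mu\le\ell+1-\inf_XG\le C\ell .
\]
Consequently, for $s\ge1$,
\[
\mu\{|\nabla G|>s\}\le\mu\{G>\ell\}+C\ell s^{-2}\le C\ell^{-r}+C\ell s^{-2}.
\]
Taking $\ell=s^{2/(r+1)}$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Choose $A$ with $\chi+\omega_X\le A\omega_X$. By the $\partial\bar\partial$-lemma, $\omega_t=\theta+\ddbar\varphi$ with $\theta=\chi+t\omega_X\le A\omega_X$. Since $[\chi]$ is nef,
\begin{equation}\label{vol}
0<\int_X\chi^n\le V_t\le\int_X(\chi+\omega_X)^n .
\end{equation}

In case (i) we have $\omega_t\in\mathcal K(A,N,p)$. The two upper bounds by $C$ follow from \eqref{main1} and \eqref{vol}, because $G_t(x,\cdot)=G/V_t$. As $G_t(x,\cdot)$ has mean zero, its $L^1$ norm is twice that of its negative part. It is therefore at most $-2V_t\inf_XG_t(x,\cdot)$, which is the remaining inequality.

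In case (ii), the elementary inequality $|y|^pe^y\le C_{p,\epsilon}(1+e^{(1+\epsilon)y})$ for $y\in\mathbb R$ shows that $\Ent_p(\omega_t)\le C_{p,\epsilon}(1+N)$ for every $p>n$. In particular, (i) applies with $p=n+1$. As $p\to\infty$,
\[
r\to\frac n{n-1}\quad(r\to\infty\text{ if }n=1),\qquad\frac{2r}{r+1}\to\frac{2n}{2n-1}.
\]
Fix $p$ so large that $q_1<r$ and $q_2<\frac{2r}{r+1}$. Since $G\ge-C$ and $\mu$ is a probability measure, integrating the distribution bounds \eqref{main2} gives
\[
\int_X|G|^{q_1}d\mu+\int_X|\nabla G|^{q_2}d\mu\le C'.
\]
The integrals in (ii) are these two integrals multiplied by $V_t^{1-q_1}$ and $V_t^{1-q_2}$ respectively, and both factors are bounded by \eqref{vol}. \qed

\section{Applications}

Theorem \ref{thm2} supplies the Green's function bounds that are used in \cite[\S4]{GPS} to estimate derivatives of solutions of complex Monge--Amp\`ere equations. We do not repeat those deductions. We record only that, for semipositive background forms, the known $L^\infty$ estimate \cite{K,GPT} from which the earlier proofs start is itself a consequence of Lemma \ref{key}.

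\begin{corollary}
If $\omega=\theta+\ddbar\varphi$ with $0\le\theta\le A\omega_X$, and $\Ent_p(\omega)\le N$ for some $p>n$, then $\sup_X\varphi-\inf_X\varphi\le C$ for a uniform constant $C$.
\end{corollary}

\begin{proof}
We have $\Delta\varphi=n-\tr_\omega\theta\le n$. By \eqref{Lp}, $\mu\{\varphi<\sup\varphi-D\}\le\frac12$. Apply Lemma \ref{key} to $u=\varphi/n$ with $h=1$.
\end{proof}

\end{document}
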